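\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand\B{\mathcal B}
\newcommand\cN{\mathcal N}
\newcommand\C{\mathbb C}
\newcommand\bi{\mathbf i}
\newcommand\bj{\mathbf j}
\newcommand\bk{\mathbf k}
\newcommand\bu{\mathbf u}
\newcommand\bv{\mathbf v}
\newcommand\wt{\operatorname{wt}}
\newcommand\tw{\operatorname{tw}}
\newcommand\diag{\operatorname{diag}}
\newcommand\veps{\varepsilon}
\newcommand\La{\Lambda}

\begin{document}

\title{Tropical $R$ and tau functions for all affine types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every affine Lie algebra and every pair of classical Dynkin nodes we
construct a subtraction-free tropical $R$. We prove that it is equivalent to
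a finite system of difference equations of Hirota type. All positive states of
the associated vertex models on a rectangle are expressed by polynomial tau
functions. This extends the results of Kuniba, Okado, Takagi and Yamada on the
first node of $D^{(1)}_n$.
\end{abstract}

\maketitle

\section{Introduction}

To $x=(x_1,\dots,x_n)$ attach the matrix
\[
M(x)=\Bigl(\sum_i x_i^{-1}\mathsf E_{ii}-\sum_{i<n}\mathsf E_{i+1,i}
-z\mathsf E_{1n}\Bigr)^{-1},
\]
where the $\mathsf E_{ij}$ are matrix units. The refactorization problem
\begin{equation}\label{eq:MM}
M(x)M(y)=M(x')M(y')
\end{equation}
has one solution that exchanges $\prod x_i$ and $\prod y_i$. The resulting map
is the tropical $R$, or geometric $R$-matrix, of type $A^{(1)}_{n-1}$ \cite{Y}.
It has three features. It is an isomorphism of geometric crystals \cite{BK}
obeying the Yang-Baxter equation. It is subtraction-free, and so has a
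piecewise linear limit. Finally, a monomial substitution turns it into the
Hirota-Miwa equation \cite{H,M}, which is solved by tau functions.

Kuniba, Okado, Takagi and Yamada established the same features for the first
node of $D^{(1)}_n$. They found the map in \cite{KOTY1}. In \cite{KOTY2} they
bilinearized it, together with two reductions, and obtained solutions from the
DKP and BKP hierarchies.

Later work proceeded case by case. Kashiwara, Nakashima and Okado conjectured
that every node carries a positive affine geometric crystal, patched from
Schubert cells \cite{KNO1}. They obtained the tropical $R$ for the first node
in the nonexceptional types other than $C^{(1)}_n$ \cite{KNO2}. (Like them, we
name a geometric crystal after the group that acts. The reductions in
\cite{KOTY2} are named after the Langlands dual.) Frieden treated all nodes in
type $A$ \cite{F}. Most recently Okado studied the geometric crystals at
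cominuscule nodes \cite{O}. There positivity is checked by computer for
$E^{(1)}_6$ and $E^{(1)}_7$, and is left open at the last node of $C^{(1)}_n$
and $D^{(1)}_n$. We know of no earlier subtraction-free $R$ for a general
node, nor of a bilinearization in that generality.

In this paper we remove all restrictions on the type and the nodes. For any
affine Lie algebra, twisted or not, and any node $r\neq0$, we construct a
positive geometric crystal $\B_r(L)$ depending on a level $L$, and prove the
following.
\begin{enumerate}
\item There is exactly one isomorphism
$R:\B_{r_1}(L_1)\times\B_{r_2}(L_2)\to\B_{r_2}(L_2)\times\B_{r_1}(L_1)$.
It is subtraction-free and satisfies the Yang-Baxter equation
(Theorem \ref{th:R}).
\item It is equivalent to an explicit finite system of discrete Toda and
Hirota-Miwa equations with boundary conditions (Theorem \ref{th:bilinear}).
\item Vacuum expectation values solve the vertex model, with arbitrary nodes
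and positive levels on its lines. On a rectangle they give \emph{all} positive
states (Theorem \ref{th:sol}).
\end{enumerate}
The method is to encode a product of Lax matrices in a product of Chevalley
generators that does not depend on the order of the factors. Computing this
encoding needs only the crystal operators on a single factor. Two Schubert
cell charts suffice for these, and the passage between them reduces to rank
one.

Several ingredients are borrowed. The charts follow \cite{KNO1}. The twist and
the three-term identities come from the theory of total positivity
\cite{L,BZ,FZ}. Refactorization of loops is a standard source of Yang-Baxter
maps \cite{V}. Our Lax matrices generalize the whirls of \cite{LP} and were
suggested by the Hecke correspondences of \cite{HNY,LT}. The encoding is a
birational relative of the path realization of $B(\infty)$ \cite{KKM}.

Two limitations should be stated. First, the right hand side of our Toda
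equation \eqref{eq:H1} is a product of up to four tau functions, as in
$T$-systems. For $D^{(1)}_n$ our system is larger than that of \cite{KOTY2},
but it can be solved one equation at a time without subtraction. Second, we do
not identify the piecewise linear limit of $\B_r(L)$ with a limit of
Kirillov-Reshetikhin crystals, as \cite{KNO1} predicts.

Section \ref{sec:crystal} constructs $\B_r(L)$. Section \ref{sec:BLE}
introduces the bilinear equations, and Section \ref{sec:R} relates them to
$R$. Section \ref{sec:sol} gives their solutions. Section \ref{sec:D} recovers
the map of \cite{KOTY1,KOTY2}. Appendix \ref{app:A} supplies the rank one
calculation for the last node of $A^{(2)}_{2n}$, and Appendix \ref{app:B}
checks two normalizations.

\section{Geometric crystals and Lax matrices}\label{sec:crystal}

A rational function is \emph{positive} if it is a ratio of polynomials with
positive coefficients, levels being counted among the variables. A
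\emph{positive bijection} is a birational map of tori that is positive together
with its inverse. Unless stated otherwise, coordinates and levels are either
generic complex numbers or arbitrary positive numbers.

\subsection{Loop groups}
Let $\mathring G$ be an adjoint simple group with maximal torus $\mathring T$
and maximal unipotent subgroups $\mathring U^\pm$. Let $\mu$ be a diagram
automorphism of order $\nu$, and $\omega$ a primitive $\nu$-th root of unity.
A \emph{loop} is an element $g\in\mathring G(\C(z))$ with
$g(\omega z)=\mu(g(z))$. Every affine Lie algebra $\mathfrak g$ arises from
such data \cite[Ch.~7, 8]{Kac}.

The Chevalley generators $\mathsf e_i,\mathsf f_i$ $(i\in I)$ are constant for
$i\ne0$ and have degree $\pm1$ in $z$ for $i=0$. The nodes $i\neq0$ are the
$\mu$-orbits of nodes of $\mathring G$. We write
$a_{ij}=\alpha_j(\alpha_i^\vee)$ and $\delta=\sum m_i\alpha_i$, with $m_0=1$.
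(For $A^{(2)}_{2n}$ this makes $\alpha_0$ the longest simple root.) A root
$\bar\beta+k\delta$ has \emph{classical part} $\bar\beta$.

Put $X_i(t)=\exp(t\mathsf e_i)$, $Y_i(x)=\exp(\mathsf f_i/x)\alpha_i^\vee(x)$
and $\bar s_i=X_i(-1)\exp(\mathsf f_i)X_i(-1)$. For $j\ne i$ one has
\begin{gather}
X_i(t)Y_j(x)=Y_j(x)X_i(tx^{-a_{ji}}),\qquad
X_i(t)Y_i(x)=Y_i(x+t)X_i\Bigl(\frac{t}{x(x+t)}\Bigr),\label{eq:XY}\\
Y_i(x)=X_i(x)\,\bar s_i\,X_i(1/x).\label{eq:refl}
\end{gather}
Both substitutions in \eqref{eq:XY} are positive bijections. For $w$ in the
Weyl group, $\bar w$ is the product of the $\bar s_i$ along a reduced word.
Let $\Omega$ be the abelian group of length zero elements in the extended
affine Weyl group. We use two standard facts, proved in Appendix \ref{app:B}.
\begin{itemize}
\item[(N1)] If $w\alpha_i=\alpha_j$, then
$\operatorname{Ad}\bar w(\mathsf e_i)=\mathsf e_j$.
\item[(N2)] $\Omega$ lifts to a group of loops with
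$\operatorname{Ad}\pi(\mathsf e_i)=\mathsf e_{\pi(i)}$ and
$\operatorname{Ad}\pi(\mathsf f_i)=\mathsf f_{\pi(i)}$.
\end{itemize}
Besides $T=\mathring T^\mu$ we need three groups of loops:
\begin{align*}
U&=\{g\text{ regular on }\C,\ g(0)\in\mathring U^+\},\\
B^-&=\{g\text{ regular at }\infty,\ g(\infty)\in\mathring U^-\mathring T\},\\
\cN&=\{g\text{ regular on }\C^\times,\text{ with values in }\mathring U^-\}.
\end{align*}
Clearly $U\cap B^-=1$. Induction on the height of roots gives
$\cN=(\cN\cap B^-)(\cN\cap U)$.

Write $b\in B^-$ as $b_1\wt(b)$, with $\wt(b)\in T$ and
$b_1(\infty)\in\mathring U^-$. Let $\veps_i(b)$ be the coefficient of
$\mathsf f_i$ in $\log b_1$, and let $\gamma_i(b)=\alpha_i(\wt b)$. An $SL_2$
calculation shows that
\begin{equation}\label{eq:move}
X_i(t)\,b=e_i^c(b)\,X_i\Bigl(\frac{t}{c\gamma_i(b)}\Bigr),\qquad
c=1+t\veps_i(b),
\end{equation}
defines an element $e_i^c(b)\in B^-$, with weight $\alpha_i^\vee(c)\wt(b)$ and
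with $\veps_i(e_i^cb)=\veps_i(b)/c$. Equivalently,
\begin{equation}\label{eq:back}
b\,X_i(s)=X_i(s\gamma_i(b)/c)\,e_i^{1/c}(b),\qquad
c=1+s\veps_i(b)\gamma_i(b).
\end{equation}
These are the operators of a unipotent crystal \cite{BK,N}. A subvariety of
$B^-$ stable under them, on which no $\veps_i$ vanishes identically, is a
geometric crystal. Multiplication in $B^-$ is compatible with the product of
geometric crystals.

For a word $\bi=(i_1,\dots,i_l)$ put
$Y_\bi(x)=Y_{i_1}(x_1)\cdots Y_{i_l}(x_l)$, and define $X_\bi(t)$ likewise. If
$i$ occurs in $\bi$, then \eqref{eq:XY} gives, on $Y_\bi(x)$,
\begin{equation}\label{eq:schubert}
\veps_i=\sum_p\epsilon_p,\qquad
e_i^c:\ x_p\mapsto x_p\,
\frac{c\sum_{q\le p}\epsilon_q+\sum_{q>p}\epsilon_q}
{c\sum_{q<p}\epsilon_q+\sum_{q\ge p}\epsilon_q},
\end{equation}
where $\epsilon_p=\delta_{i,i_p}\,x_p^{-1}\prod_{q<p}x_q^{-a_{i_qi}}$.

\subsection{The twist}
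Let $\bi$ be a reduced word of $w$, let $\bi^*$ be its reverse, and put
$w_k=s_{i_1}\cdots s_{i_k}$. The \emph{roots of} $\bi$ are the positive roots
$\beta_k=w_{k-1}\alpha_{i_k}$. Let $\cN_\bi\subset B^-$ be generated by the
root subgroups of the $-\beta_k$.

\begin{lemma}\label{lem:twist}
There is a positive bijection $t=\tw_\bi(x)$ such that
\[
X_{\bi^*}(t)\in Y_\bi(x)\,\bar w^{-1}\cN_\bi,\qquad
X_{\bi^*}(t)\,\bar w_k\in Y_{i_1}(x_1)\cdots Y_{i_k}(x_k)\,U
\quad(0\le k\le l).
\]
\end{lemma}

\begin{proof}
Let $\bi'=(i_1,\dots,i_{l-1})$. Use \eqref{eq:XY} to write
\[
Y_{\bi'}(x_1,\dots,x_{l-1})X_{i_l}(x_l)=X_{i_l}(t_1)Y_{\bi'}(\tilde x),
\]
and put $(t_2,\dots,t_l)=\tw_{\bi'}(\tilde x)$. By \eqref{eq:refl},
$Y_\bi(x)\bar w^{-1}$ equals $X_{i_l}(t_1)Y_{\bi'}(\tilde x)\bar w_{l-1}^{-1}$
times an element of the root subgroup of $-\beta_l$. The first claim follows
by induction. It implies the second for $k=l$, since
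$\bar w^{-1}\cN_\bi\bar w\subset U$. For $k<l$, apply induction and move
$X_{i_l}(t_1)$ back across $k$ factors.
\end{proof}

\subsection{Lax matrices}
Fix $r\in I\setminus\{0\}$. Choose a node $\dot r$ in this orbit, with
fundamental coweight $\varpi^\vee$. Let $\nu_r=\nu$ if $\mu$ fixes $\dot r$,
and $\nu_r=1$ otherwise. For $a\in\C^\times$ define the loops
\[
\Gamma=\prod_{k=0}^{\nu-1}\mu^{-k}\bigl(\varpi^\vee(1-\omega^kaz)\bigr),\qquad
Z=\prod_{k=0}^{\nu-1}\mu^{-k}\bigl(\varpi^\vee(-\omega^kaz)\bigr).
\]
Then $Z^{-1}\Gamma\in B^-$ has weight $1$. The loop $Z$ acts on roots as the
translation with $Z\alpha_j=\alpha_j+\delta_{jr}\nu_r\delta$ for $j\neq0$.
Write
\begin{equation}\label{eq:Z}
Z=\bar w\,\pi\,h,\qquad \pi\in\Omega,\quad h\in T.
\end{equation}
By (N1) and (N2), $\alpha_j(h)=1$ for $j\ne0,r$. We call $L=\alpha_r(h)$ the
\emph{level}, so that $\alpha_0(h)=L^{-m_r}$. The level is a nonzero constant
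times $a^{\nu_r}$. Hence it is arbitrary, and the \emph{type} $(r,L)$
determines $\Gamma$.

Fix a reduced word $\bi=(i_1,\dots,i_l)$ of $w$. Its roots are the $\beta>0$
with $Z^{-1}\beta<0$. Thus $i_1=r$, and all these roots have positive
classical part, so $\cN_\bi\subset\cN$. Since
$w^{-1}\alpha_r=\alpha_{\pi(r)}-\nu_r\delta$, every $i\ne\pi(r)$ occurs in
$\bi$.

For a sequence of types $(r_1,L_1),\dots,(r_k,L_k)$, let $\Gamma,Z,\pi,h$ be
the products of the $\Gamma_p,Z_p,\pi_p,h_p$. Then \eqref{eq:Z} holds with $w$
given by the concatenation
\begin{equation}\label{eq:word}
\bi=\bi_1\ \pi_1(\bi_2)\ \pi_1\pi_2(\bi_3)\cdots .
\end{equation}
The roots of this word are translates of those of the $\bi_p$, so they have
positive classical part. In particular no two are opposite, and the word is
reduced.

\begin{lemma}\label{lem:lax}
For any sequence of types, let $t=\tw_\bi(x)$ and $g=X_{\bi^*}(t)$. There is a
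unique $b\in B^-$ with $b\pi\in g\Gamma U$. It has the following properties.
\begin{enumerate}
\item $b\pi\in g\Gamma(\cN\cap U)$, and
$\wt b=\wt Y_\bi(x)\cdot\pi h\pi^{-1}$.
\item $b\,\bar w^{-1}B^-=gB^-$. Hence $b$ determines $g$ and $t$.
\item If $b\,X_{\bi^*}(\rho,\dots,\rho)\in X_{\bi^*}(t(\rho))B^-$, then
$t(\rho)\to t$ as $\rho\to\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
Uniqueness follows from $U\cap B^-=1$. By Lemma \ref{lem:twist},
$g\Gamma=Y_\bi(x)\bar w^{-1}\Gamma n_-n_+$ with $n_-\in\cN\cap B^-$ and
$n_+\in\cN\cap U$. So we may take
\[
b=Y_\bi(x)\bar w^{-1}\Gamma n_-\pi^{-1}
 =Y_\bi(x)\,\pi h\,(Z^{-1}\Gamma)\,n_-\pi^{-1},
\]
which gives (1). Next,
$b\bar w^{-1}=Y_\bi(x)\bar w^{-1}\cdot(\Gamma Z^{-1})(Zn_-Z^{-1})h$. The last
three factors lie in $B^-$, and $Y_\bi(x)\bar w^{-1}\in gB^-$. This proves the
equality in (2).

The map $t\mapsto X_{\bi^*}(t)B^-$ is the usual open embedding of
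$(\C^\times)^l$ in the Schubert cell $B^-\bar w^{-1}B^-/B^-$, which completes
(2). The principal grading contracts this cell to $\bar w^{-1}B^-$. Therefore
$X_{\bi^*}(\rho,\dots,\rho)B^-\to\bar w^{-1}B^-$, and (3) follows from (2).
\end{proof}

For a single type we write $b=M(x)$ and call it the \emph{Lax matrix}. The
torus of all $x$ is denoted by $\B_r(L)$.

\subsection{Crystal operators}
Let $[k]$ be the class of a loop $k$ in the affine Grassmannian at $z=1/a$,
that is, modulo right multiplication by elements regular there. Suppose that
$k,k'$ are regular on $\{z\in\C\mid(az)^\nu\ne1\}$ and take values in
$\mathring U^+$ at $0$. By equivariance,
\begin{equation}\label{eq:local}
[k]=[k']\ \Longrightarrow\ kU=k'U.
\end{equation}
Conjugation by $\Gamma^{-1}$ multiplies negative root coordinates by
polynomials. So it maps $\cN\cap U$ into itself, and $\cN$ fixes $[\Gamma]$.
Every $X_j(t)$ with $j\ne r$ also fixes $[\Gamma]$, because it lies in $\cN$ or
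commutes with $\Gamma$. From Lemma \ref{lem:twist} and \eqref{eq:Z} we get the
first chart
\begin{equation}\label{eq:chart1}
[M(x)]=g[\Gamma]=Y_\bi(x)\,\pi[\Gamma].
\end{equation}

A second chart is needed for the node $\pi(r)$. Assume that
$(\mathfrak g,r)\ne(A^{(2)}_{2n},n)$. The definitions for that case are in
Appendix \ref{app:A}, and with them all statements below hold without
exception. Put $\bv=(i_2,\dots,i_l)$ and $\bi^+=(\bv,\pi(r))$. For
$t=\tw_\bi(x)$ set
\begin{equation}\label{eq:plus}
x^+=(d,d'),\qquad d=\tw_\bv^{-1}(t_1,\dots,t_{l-1}),\quad d'=L/t_l,
\qquad J=L.
\end{equation}
The map $x\mapsto x^+$ is a positive bijection. For example, for the first
node of $C^{(1)}_2$ one has $\bi=(1,2,1,0)$, $\bi^+=(2,1,0,1)$ and
\[
x^+=\Bigl(\frac{x_2}{t_4^2},\frac{x_1x_3}{t_4},\frac{x_4}{t_4^2},
\frac L{t_4}\Bigr),\qquad t_4=\frac{x_1x_2}{x_2+x_1x_3}.
\]

\begin{lemma}\label{lem:chart2}
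There is a point $p_J$, depending only on $J$ and $L$, such that
\[
[M(x)]=Y_\bv(d)X_{\pi(r)}(d')\,p_J,\qquad
\gamma_{\pi(r)}(M(x))=\gamma_{\pi(r)}(Y_{\bi^+}(x^+))/J.
\]
\end{lemma}

\begin{proof}
Let $\cN'\subset\cN$ be the subgroup involving only roots whose classical part
is not proportional to $\alpha_r$. It is normalized by $X_r(t)$. The only root
of $\bi$ with classical part proportional to $\alpha_r$ is $\beta_1$. The
roots of $\bv$ are the $s_r\beta_k$ with $k\ge2$, so $\cN_\bv\subset\cN'$.
With $v=s_rw$, Lemma \ref{lem:twist} and \eqref{eq:Z} give
\begin{equation}\label{eq:gv}
g\in Y_\bv(d)\,\bar v^{-1}X_r(t_l)\,\cN',\qquad
\bar v^{-1}=\pi hZ^{-1}\bar s_r .
\end{equation}
The orbit of $[\Gamma]$ under the $SL_2$ of the node $\dot r$ is a projective
line, with coordinate $t$ at $X_r(t)[\Gamma]$. The $SL_2$'s of the other nodes
in the orbit $r$ act trivially on it. The elements $\bar s_r$, $Z^{-1}$ and $h$
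act by $t\mapsto-1/t$, $t\mapsto-t$ and $t\mapsto Lt$, since
$\alpha_{\dot r}(Z)=-(az)^{\nu_r}$. Hence
$\bar v^{-1}X_r(t_l)[\Gamma]=\pi X_r(L/t_l)[\Gamma]$. This is the first
formula, with $p_J=\pi[\Gamma]$.

By \eqref{eq:refl}, $X_r(t_l)\in Y_r(t_l)\bar s_r^{-1}\cN$. So \eqref{eq:gv}
gives $g\in b'\bar w^{-1}\cN$, where
$b'=Y_\bv(d)\,\bar v^{-1}Y_r(t_l)\bar v$. Here $b'\in B^-$ because
$v^{-1}\alpha_r>0$. As also $g\in Y_\bi(x)\bar w^{-1}\cN$, the element
$b'^{-1}Y_\bi(x)$ is unipotent. Therefore
\[
\wt Y_\bi(x)=\wt b'=\wt Y_\bv(d)\cdot\alpha^\vee_{\pi(r)}(t_l)^{-1}.
\]
Lemma \ref{lem:lax}(1) now gives
$\gamma_{\pi(r)}(M(x))=\gamma_{\pi(r)}(Y_\bv(d))\,L/t_l^2$, as required.
\end{proof}

For $i\in I$ choose a word, coordinates and a factor by
\begin{equation}\label{eq:Ji}
(\bk,u,J_i)=\begin{cases}
(\bi^+,\,x^+,\,J)& i=\pi(r),\\
(\bi,\,x,\,L^{m_r})& i=\pi(0),\\
(\bi,\,x,\,1)&\text{otherwise}.\end{cases}
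\end{equation}

\begin{proposition}[Positivity]\label{pr:crystal}
If $X_i(t)Y_\bk(u)=Y_\bk(\tilde u)X_i(s)$, then
\begin{equation}\label{eq:XM}
X_i(t)M(x)=M(\tilde x)X_i(J_is),
\end{equation}
where $\tilde x$ is the point with coordinates $\tilde u$ (and the same
$J_i$). The Lax matrix makes $\B_r(L)$ a geometric crystal with
$\gamma_i=\gamma_i(Y_\bk(u))/J_i$, and with $\veps_i,e_i^c$ given by
\eqref{eq:schubert} for $(\bk,u)$. In particular these are all positive.
\end{proposition}

\begin{proof}
We have $X_i(t)[M(x)]=[M(\tilde x)]$. For $i\ne\pi(r)$ this follows from
\eqref{eq:chart1}, because $X_i(s)$ fixes $\pi[\Gamma]$. For $i=\pi(r)$ it
follows from Lemma \ref{lem:chart2}, because the parameter that emerges from
$Y_\bv(d)$ is added to $d'$ both in $X_i(d')$ and in $Y_i(d')$.

Let $t$ be small and $c=1+t\veps_i(M(x))$. By \eqref{eq:move},
\eqref{eq:local} and the uniqueness in Lemma \ref{lem:lax}, we get
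$M(\tilde x)=e_i^cM(x)$. The formula for $\gamma_i$ is contained in Lemmas
\ref{lem:lax} and \ref{lem:chart2}. Comparing the changes of $\gamma_i$ gives
$c^2=(1+t\veps_i(Y_\bk(u)))^2$. Thus $\veps_i(M(x))=\veps_i(Y_\bk(u))$, and
\eqref{eq:move} becomes \eqref{eq:XM}.
\end{proof}

\begin{proposition}[Invariance]\label{pr:sigma}
For $\varpi\in\Omega$ there is a positive bijection $\sigma_\varpi$ of
$\B_r(L)$ such that $\varpi M(x)\varpi^{-1}=M(\sigma_\varpi x)$.
\end{proposition}

\begin{proof}
Let $\mathcal O$ be the orbit of $[\Gamma]$ under $\mathring G(\C[[z-1/a]])$.
The Lie algebra generated by the $\mathsf e_i$ surjects onto every jet algebra
at $1/a$, so the $X_i(t)$ generate a group transitive on $\mathcal O$. By
\eqref{eq:XM} this group preserves the closure of $\{[M(x)]\}$. Hence
$x\mapsto[M(x)]$ is dominant onto $\mathcal O$.

For generic $x$ there is therefore a generic $x'$ with
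$\varpi[M(x)]=[M(x')]$. Conjugation by $\varpi$ preserves the conditions at
$0$ and at $\infty$. So \eqref{eq:local}, applied to
$\varpi M(x)\pi\varpi^{-1}$ and $M(x')\pi$, gives
$\varpi M(x)\varpi^{-1}=M(x')$.

Now apply Lemma \ref{lem:lax}(3) to $M(x')$. The vector $t(\rho)$ is obtained
by moving $X_{\varpi^{-1}(\bi^*)}(\rho,\dots,\rho)$ leftwards across $M(x)$. By
\eqref{eq:back} and Proposition \ref{pr:crystal} it is positive in
$(x,L,\rho)$. Its limit $\tw_\bi(x')$ has finite nonzero entries. These are
ratios of leading coefficients in $\rho$, hence positive in $(x,L)$. The
inverse map is $\sigma_{\varpi^{-1}}$.
\end{proof}

\begin{remark}
If $\mathfrak g$ is untwisted and $m_r=1$, then $\pi(r)=0$, and
\eqref{eq:chart1} is the line through $Y_\bi(x)$ applied to a highest weight
vector. At $L=1$ the maps $\sigma_\varpi$ then include those of
\cite[Prop.~3.1]{O}. So these are positive also in the two cases left open
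there.
\end{remark}

\section{Bilinear equations}\label{sec:BLE}

A \emph{tau vector} is a family $\tau=(\tau_i)_{i\in I}$ of nonzero numbers.
We abbreviate $\tau_{[i]}=\prod_{j\ne i}\tau_j^{-a_{ji}}$. A \emph{chain} of
type $\bi$ is a sequence $A=(A^0,\dots,A^l)$ of tau vectors in which $A^k$
differs from $A^{k-1}$ only in the component $i_k$. We read a chain in two
ways:
\[
[A]_k=\frac{A^k_{i_k}}{A^{k-1}_{i_k}},\qquad
\{A\}_k=\frac{A^k_{[i_k]}}{A^{k-1}_{i_k}A^k_{i_k}}\qquad(1\le k\le l).
\]
Given the \emph{origin} $A^0$, either reading determines $A$ by monomial
formulas.

Consider an array $\tau(p,q)$ of tau vectors. Its rows ($q$ fixed) and columns
($p$ fixed) are to be chains whose types are initial parts of words $\bi$ and
$\bj$. Whenever $i_p=j_q=i$ we impose the discrete Toda equation in Hirota's
form:
\begin{equation}\label{eq:H1}
\tau_i(p,q-1)\,\tau_i(p-1,q)-\tau_i(p-1,q-1)\,\tau_i(p,q)
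=\tau_{[i]}(p-1,q-1).
\end{equation}
We use two shapes. A \emph{strip} of colour $j$ has $\bj=(j)$, $0\le p\le l$
and $q=0,1$. A \emph{triangle} of type $\bi$ has $\bj=\bi^*$, $p,q\ge0$ and
$p+q\le l$. In a triangle, \eqref{eq:H1} is also imposed for $p+q=l+1$, with
$\tau_i(p,q)=0$. The row $q=0$ is its \emph{base} and the column $p=0$ its
\emph{side}.

\begin{lemma}\label{lem:sheet}
\textup{(1)} A strip with rows $A$ $(q=0)$ and $A'$ $(q=1)$, first column $P$
and last column $Q$ satisfies
\[
X_j(\{P\})Y_\bi([A'])=Y_\bi([A])X_j(\{Q\}).
\]
Either $(A,Q)$ or $(P,A')$ may be prescribed, and determines the strip by
positive formulas.

\textup{(2)} A triangle with base $A$ and side $C$ satisfies
$\{C\}=\tw_\bi[A]$. Either $A$ or $C$ may be prescribed, and determines the
triangle by positive formulas.
\end{lemma}

\begin{proof}
Label horizontal steps by $Y([\,\cdot\,])$ and vertical steps by
$X(\{\,\cdot\,\})$. In a unit square with $i_p\ne j_q$, the chain conditions
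give the first relation in \eqref{eq:XY}. If $i_p=j_q=i$, let $t$ be the label
in column $p-1$ and $x$ the label in row $q$. Then \eqref{eq:H1} says that the
label in row $q-1$ is $x+t$, and the remaining label is $t/(x(x+t))$. In both
cases each of $\tau(p-1,q)$ and $\tau(p,q-1)$ is a positive function of the
other three corners. This proves (1).

For $p+q=l+1$, equation \eqref{eq:H1} equates the two labels that leave
$(p-1,q-1)$. So passing from one row of a triangle to the next is the
inductive step of Lemma \ref{lem:twist}. This proves (2).
\end{proof}

A \emph{frame} of type $(r,L)$ consists of chains $A,C,A^+$ of types
$\bi,\bi^*,\bi^+$ and two triangles. The first has base $A$ and side $C$. The
second, of type $\bv$, has as base and side $A^+$ and $C$ without their last
terms. We also impose
\begin{equation}\label{eq:H0}
[A^+]_l\,\{C\}_l=L .
\end{equation}
By Lemma \ref{lem:sheet} and \eqref{eq:plus}, each of $A,C,A^+$ determines the
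frame by positive formulas, and $[A^+]=[A]^+$.

Now fix two types $(r_1,L_1)$ and $(r_2,L_2)$, and put
$\bj=\pi_1(\bi_2^*)=(j_1,\dots,j_m)$. Let $W,N$ be chains of types
$\bi_1,\bi_2$. A \emph{tower} over $(W,N)$ consists of the following.
\begin{itemize}
\item A triangle with base $N$. Call its side $D$.
\item Frames $\mathcal F_0,\dots,\mathcal F_m$ of type $(r_1,L_1)$, where the
chain $A$ of $\mathcal F_0$ is $W$.
\item For $1\le q\le m$, a strip of colour $j_q$. Its rows $0$ and $1$ are the
chains $A$ of $\mathcal F_{q-1}$ and $\mathcal F_q$ if $j_q\ne\pi_1(r_1)$, and
their chains $A^+$ otherwise.
\end{itemize}
The last column $Q_q$ of the $q$-th strip is subject to
\begin{equation}\label{eq:glue}
J_{j_q}\{Q_q\}=\{D\}_q,
\end{equation}
with $J_i$ as in \eqref{eq:Ji} for $(r_1,L_1)$. The origins of
$\mathcal F_0,\dots,\mathcal F_m$, continued by the chain $C$ of
$\mathcal F_m$, form a chain of type $(\bi_1\,\pi_1(\bi_2))^*$. We call it the
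\emph{spine}.

Take a second tower, over $(S,E)$, with the two types interchanged. Since
$Z_1Z_2=Z_2Z_1$, the types of the two spines are reduced words of the same
element. Fix a sequence of braid moves between them, and put a chain on each
intermediate word. Successive chains $C,\tilde C$ are required to agree except
in the interior of the segment being moved. A move $ij\to ji$ needs no further
equation. For a move $iji\to jij$ between positions $k$ and $k+3$, we impose
the Hirota-Miwa equation
\begin{equation}\label{eq:H2}
C^{k+1}_i\,\tilde C^{k+1}_j=C^k_i\,C^{k+3}_j+C^k_j\,C^{k+3}_i .
\end{equation}
If $a_{ij}=-1$ and $a_{ji}=-2$ or $-3$, we unfold the segment. Replace the node
$j$ by $|a_{ji}|$ mutually nonadjacent copies, each simply joined to $i$, and
replace $\tau_j$ and each step of colour $j$ by as many copies. The move then
becomes a sequence of moves of the first two kinds, in type $A_3$ or $D_4$.

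\begin{lemma}\label{lem:braid}
Each of $C,\tilde C$ determines the other by positive formulas, and the
products $X(\{C\})$ and $X(\{\tilde C\})$ along their types are equal.
\end{lemma}

\begin{proof}
For $ij\to ji$ this is clear. For $iji\to jij$, let $t,\tilde t$ be the
readings $\{\,\cdot\,\}$ of the segment. Then $\tilde t_1\tilde t_2=t_2t_3$ and
$\tilde t_2\tilde t_3=t_1t_2$ hold identically, and \eqref{eq:H2} reads
$\tilde t_2=t_1+t_3$. These are the conditions for
$X_{iji}(t)=X_{jij}(\tilde t)$. In the unfolded case the product is invariant
under permuting the copies of $j$. Factorization along a reduced word is
unique, so the last chain is again symmetric and folds back.
\end{proof}

The \emph{bilinear equations} are \eqref{eq:H1} and \eqref{eq:H2}, with the
boundary conditions \eqref{eq:H0} and \eqref{eq:glue}, on the two towers and
the chains between their spines. They imply $W^0=S^0$.

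\begin{proposition}[Unique existence]\label{pr:unique}
Given $W$, $N$ and $E^0$, the bilinear equations have a unique solution. All
its entries are positive functions of these data and the levels.
\end{proposition}

\begin{proof}
$N$ determines $D$, and $W$ determines $\mathcal F_0$. Given
$\mathcal F_{q-1}$, condition \eqref{eq:glue} determines $Q_q$, hence the
$q$-th strip, hence $\mathcal F_q$. This builds the first tower. Lemma
\ref{lem:braid} gives the second spine. That spine determines the top frame of
the second tower and the first column of each strip, so the strips and frames
are determined in descending order. Finally \eqref{eq:glue} and $E^0$
determine the side of the last triangle, and hence its base $E$.
\end{proof}

\section{Bilinearization of tropical $R$}\label{sec:R}

For a sequence of types we write $\B_p=\B_{r_p}(L_p)$, with Lax matrix $M_p$.

\begin{lemma}\label{lem:fusion}
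Let $\bi$ be the word \eqref{eq:word}, of length $l$. There is a positive
bijection $\Phi:\B_1\times\dots\times\B_k\to(\C^\times)^l$ such that
\[
M_1(x^1)\cdots M_k(x^k)\,\pi\in
X_{\bi^*}\bigl(\Phi(x^1,\dots,x^k)\bigr)\,\Gamma\,(\cN\cap U).
\]
For $k=2$, the spine $C$ of a tower over $(W,N)$ satisfies
$\{C\}=\Phi([W],\sigma_{\pi_1}[N])$.
\end{lemma}

\begin{proof}
For $k=1$ take $\Phi=\tw_\bi$. In general let primes refer to the sequence
without its first member. By Proposition \ref{pr:sigma} and induction, the
left hand side lies in
\[
M_1(x^1)\,\pi_1\,X_{\bi'^*}(t')\,\Gamma'(\cN\cap U),\qquad
t'=\Phi'(\sigma_{\pi_1}^{-1}x^2,\dots,\sigma_{\pi_1}^{-1}x^k).
\]
Moving one factor at a time by \eqref{eq:XM}, we get
\[
M_1(x^1)\,\pi_1X_{\bi'^*}(t')=X_{\pi_1(\bi'^*)}(t'')\,M_1(\tilde x)\,\pi_1 ,
\]
where $(x^1,t')\mapsto(t'',\tilde x)$ is a positive bijection. Now apply Lemma
\ref{lem:lax}(1) to $M_1(\tilde x)$, and use
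$\Gamma'^{-1}(\cN\cap U)\Gamma'\subset\cN\cap U$. This gives the claim with
$\Phi=(t'',\tw_{\bi_1}\tilde x)$. For $k=2$, Lemma \ref{lem:sheet} and
\eqref{eq:glue} show that the $q$-th strip of a tower performs the $q$-th of
these moves.
\end{proof}

Write $\Phi_{12},\Phi_{21}$ for the maps attached to the two orders of two
types. Let $\theta$ be the change of parameters of a product $X(t)$ from the
first reduced word to the second. It is a positive bijection by Lemma
\ref{lem:braid}. Define
\[
R=\Phi_{21}^{-1}\circ\theta\circ\Phi_{12}:\
\B_1\times\B_2\longrightarrow\B_2\times\B_1 .
\]

\begin{theorem}[Tropical $R$]\label{th:R}
Let $\mathfrak g$ be any affine Lie algebra and
$r_1,r_2\in I\setminus\{0\}$.
\begin{enumerate}
\item $R$ is a positive bijection, and $(x',y')=R(x,y)$ solves
\begin{equation}\label{eq:lax}
M_1(x)M_2(y)=M_2(x')M_1(y').
\end{equation}
For positive $x,y$ and levels it is the only positive solution.
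\item $R$ is the unique birational isomorphism of geometric crystals from
$\B_1\times\B_2$ to $\B_2\times\B_1$.
\item $R\circ R=\mathrm{id}$. On any triple product $R_1R_2R_1=R_2R_1R_2$,
where $R_p$ acts on the factors $p$ and $p+1$.
\end{enumerate}
\end{theorem}

\begin{proof}
Positivity is clear from the definition. By Lemma \ref{lem:fusion}, the two
sides of \eqref{eq:lax}, multiplied by $\pi_1\pi_2$, lie in the same coset
$g\Gamma_1\Gamma_2U$. So they are equal by Lemma \ref{lem:lax}.

By Lemmas \ref{lem:lax}(2) and \ref{lem:fusion}, a product of Lax matrices of
given types at positive points determines the value of $\Phi$, hence all the
points. This completes (1). It also proves (3) at positive points, because
both sides of each identity preserve the product. Such points are Zariski
dense.

Multiplication in $B^-$ respects the crystal structure and is generically
injective here. So \eqref{eq:lax} shows that $R$ is an isomorphism. By
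\eqref{eq:back}, the vector $t(\rho)$ of Lemma \ref{lem:lax}(3) for
$b=M_1(x)M_2(y)$ is built from $\veps_i,\gamma_i,e_i^c$ alone. An automorphism
of $\B_1\times\B_2$ therefore preserves $t(\rho)$ and its limit $\Phi_{12}$,
so it is the identity. This proves (2).
\end{proof}

\begin{theorem}[Bilinearization]\label{th:bilinear}
Let $W,N,S,E$ be chains of types $\bi_1,\bi_2,\bi_2,\bi_1$ with $W^0=S^0$, where
$W,N,E^0$ are generic or positive. Put
\[
x=[W],\qquad y=\sigma_{\pi_1}[N],\qquad x'=[S],\qquad y'=\sigma_{\pi_2}[E].
\]
Then $R(x,y)=(x',y')$ if and only if $W,N,S,E$ belong to a solution of the
bilinear equations.
\end{theorem}

\begin{proof}
In a solution, the two spines have readings $\Phi_{12}(x,y)$ and
$\Phi_{21}(x',y')$ by Lemma \ref{lem:fusion}. These are related by $\theta$ by
Lemma \ref{lem:braid}, so $R(x,y)=(x',y')$. Conversely, assume
$R(x,y)=(x',y')$ and take the solution with input $W,N,E^0$ from Proposition
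\ref{pr:unique}. By the first part, its two output chains have the same
readings as $S$ and $E$. They also have the same origins, so they are $S$ and
$E$.
\end{proof}

\section{Solutions of bilinear equations}\label{sec:sol}

\subsection{Tropical vertex model}
Take finitely many horizontal and vertical lines, and give each a type $(r,L)$
with $L>0$. Repetitions are allowed. A \emph{positive state} assigns to each
edge a positive point of the crystal of its line. We require
$R(x,y)=(x',y')$ at every vertex, where $x,y,x',y'$ lie on the west, north,
south and east edges.

Walk from the southwest face to a face $F$ by steps to the north and east. Let
$\Gamma_F$ and $Z_F=\bar w_F\pi_Fh_F$ belong to the sequence of lines crossed.
They do not depend on the walk. Let $\bi$ be the word \eqref{eq:word} for the
walk along the west and north boundaries, and let $l$ be its length.

\subsection{Tau functions as vacuum expectation values}
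Let $V(\La)$ be the integrable $[\mathfrak g,\mathfrak g]$-module with highest
weight vector $|\La\rangle$. Let $\hat G$ be the simply connected Kac-Moody
group, completed in the negative direction and extended by $\Omega$. It is a
central extension of the group of formal loops at $z=\infty$, and it contains
$U$. It acts from the right on the sum of the restricted duals $V(\La)^*$, with
$\langle\pi\La|\pi=\langle\La|$. The formulas
\eqref{eq:XY}--\eqref{eq:move} and Lemma \ref{lem:twist} hold in $\hat G$. A
loop regular at $0$ with value in $\mathring U^+$ acts on $V(\La)$ through its
Taylor series.

Lift the expansion of $\Gamma_F$ at $\infty$ to
$\hat\Gamma_F=\bar w_F\pi_F\hat h_F\eta_F$. Here $\hat h_F$ is a lift of $h_F$
with positive eigenvalues, and $\eta_F=Z_F^{-1}\Gamma_F$ is an exponential of
negative Heisenberg modes. For $t\in\mathbb R_{>0}^l$ put $g=X_{\bi^*}(t)$ and
\begin{equation}\label{eq:tau}
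\langle F,\La|=\langle\pi_F\La|\,g\,\hat\Gamma_F,\qquad
\tau_\La(F)=\langle F,\La|\La\rangle,\qquad \tau_i(F)=\tau_{\La_i}(F).
\end{equation}
The covector $\langle\La|g$ is a polynomial tau function in the sense of Kac
and Wakimoto \cite{KW}, and $\eta_F$ is a Miwa shift of its times.

The tau functions on edges are bilinear in those of the two adjacent faces.
Let $F\to F'$ be a step across a line with loop $\Gamma_\circ$, and let $w_k$
be the prefixes of the reduced word of that line. Choose a dominant $\La'$
such that $\mathsf e_j^{\La'(\alpha_j^\vee)+1}$ kills $\bar w_k|\La_i\rangle$
for all $i,j,k$. As a module over the algebra generated by the $\mathsf e_j$,
the space $V(\La')^*$ is cyclic with exactly these relations. So there is a
vector
\[
\Sigma_{i,k}=\bar w_k|\La_i\rangle\otimes|\La'\rangle+\cdots
\ \in V(\La_i)\otimes V(\La')
\]
killed by all $\mathsf e_j$, where the omitted terms have lower weight in the
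second factor. With $\Gamma_\circ$ expanded at $0$, set
\begin{equation}\label{eq:edge}
A(F,F')^k_i=\frac{\bigl(\langle F,\La_i|\,\Gamma_\circ\otimes
\langle F',\La'|\bigr)\,\Sigma_{i,k}}{\tau_{\La'}(F')} .
\end{equation}

\begin{theorem}\label{th:sol}
\begin{enumerate}
\item $\tau_\La(F)/\La(\hat h_F)$ is a positive function of $t$ and the levels.
\item $A(F,F')$ is a chain with origin $(\tau_i(F))_{i\in I}$. The four chains
around each vertex belong to a solution of the bilinear equations, and the
points $\sigma_{\pi_F}[A(F,F')]$ form a positive state.
\item Every positive state arises in this way from exactly one $t$.
\end{enumerate}
\end{theorem}

\begin{proof}
A positive state is freely determined by its west and north boundary values.
So $\Phi$ is a bijection from positive states to $\mathbb R^l_{>0}$. Take the
state corresponding to $t$, and let $b_F$ be the product of its Lax matrices
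along a walk to $F$. By \eqref{eq:lax} this does not depend on the walk. We
first show that
\begin{equation}\label{eq:birkhoff}
g\,\Gamma_F=b_F\,\pi_F\,u_F\qquad\text{with }u_F\in U .
\end{equation}

Continue the walk from $F$ to the northeast face $F_1$. By Proposition
\ref{pr:sigma} and Lemma \ref{lem:fusion},
\[
b_{F_1}\pi_{F_1}\in b_F\pi_F\,g_2\,\Gamma_F^{-1}\Gamma_{F_1}(\cN\cap U),
\]
where $g_2$ is a product of $X_i$'s with positive parameters. Move $g_2$ to
the left by \eqref{eq:XM}, so that $b_F\pi_Fg_2=g_2'\,b'\pi_F$. Here $b'$ is
again a product of Lax matrices at positive points, and Lemma \ref{lem:fusion}
gives $b'\pi_F\in g_1'\Gamma_F(\cN\cap U)$. Hence
$b_{F_1}\pi_{F_1}\in g_2'g_1'\Gamma_{F_1}U$, where $g_2'g_1'$ is a positive
product along a reduced word of $w_{F_1}^{-1}$. By Lemma \ref{lem:lax}(2),
$g=g_2'g_1'$. Thus $g\Gamma_FU=g_2'b'\pi_FU=b_F\pi_FU$, which is
\eqref{eq:birkhoff}.

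The parameters of $g_1'$ and $g_2'$ are positive in $t$ by Lemma
\ref{lem:braid}. By Lemma \ref{lem:twist}, $g_1'=Y\bar w_F^{-1}n$, where $Y$ is
a product of $Y_i$'s with positive parameters. The roots occurring in $n$ have
negative classical part, while $\eta_F$ preserves classical weights. So $n$
does not contribute to the vacuum expectation value, and
\[
\langle\pi_F\La|g_1'\hat\Gamma_F|\La\rangle=(\pi_F\La)(\wt Y)\,\La(\hat h_F).
\]
By \eqref{eq:move}, each factor $X_i(s)$ of $g_2'$ multiplies this by a power
of $1+s\veps_i$. Here $\veps_i$ is evaluated on a product of Lax matrices, so
it is positive by Proposition \ref{pr:crystal}. This proves (1).

Lifting \eqref{eq:birkhoff} to $\hat G$ gives
$\langle F,\La|=\tau_\La(F)\langle\La|u_F$. Let $\sigma_{\pi_F}x$ be the value
of the state on the edge between $F$ and $F'$. Let $M$, $\pi_\circ$ and
$(j_1,j_2,\dots)$ be the Lax matrix, the element of $\Omega$ and the word of
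its line. By \eqref{eq:birkhoff},
$u_F\Gamma_\circ u_{F'}^{-1}=M(x)\pi_\circ$. Since $u_{F'}\otimes u_{F'}$
fixes $\Sigma_{i,k}$, we obtain
\[
A(F,F')^k_i=\tau_i(F)\,\langle\La_i|M(x)\pi_\circ\,\bar w_k|\La_i\rangle ,
\]
with $M(x)\pi_\circ$ expanded at $0$. By Lemma \ref{lem:lax}(1),
$M(x)\pi_\circ=g_\circ\Gamma_\circ n_+$, where $g_\circ$ is the product with
parameters $\tw(x)$ and $n_+\in\cN\cap U$. The factor $\Gamma_\circ n_+$
involves only positive roots with classical part $\le0$. These stay positive
under $w_k^{-1}$, so this factor fixes $\bar w_k|\La_i\rangle$. The second
formula of Lemma \ref{lem:twist} now gives
\[
A(F,F')^k_i=\tau_i(F)\prod_{p\le k,\ j_p=i}x_p .
\]
Thus $A(F,F')$ is a chain with $[A(F,F')]=x$. So \eqref{eq:edge} reproduces the
state we started from, which proves (3).

Finally, $R$ commutes with $\sigma_\varpi\times\sigma_\varpi$ by Theorem
\ref{th:R}(1). Take $\varpi=\pi_F$, where $F$ is the face southwest of a
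vertex. Then Theorem \ref{th:bilinear} applies to the four chains at that
vertex, and (2) follows.
\end{proof}

\section{Reduction to the first node of $D^{(1)}_n$}\label{sec:D}

Let $\mathfrak g=D^{(1)}_n$ and $r=1$. Then $\pi$ exchanges
$0\leftrightarrow1$ and $n-1\leftrightarrow n$, and
$\bi=(1,\dots,n-1,n,n-2,\dots,1)$. Write a point of $\B_r(L)$ as
$(u_1,\dots,u_n,\bar u_{n-2},\dots,\bar u_1)$. Put $u_0=1$, $\bar u_0=L$ and
\begin{gather*}
x_i=\bar u_i/\bar u_{i-1},\qquad \bar x_i=u_{i-1}/u_i\qquad(1\le i\le n-2),\\
x_{n-1}=u_{n-1}/\bar u_{n-2},\qquad x_n=u_n/u_{n-1},\qquad
\bar x_{n-1}=u_{n-2}/u_n .
\end{gather*}
The product of all $x_i$ and $\bar x_i$, which is the level in the sense of
\cite{KOTY1}, is $1/L$.

\begin{proposition}
In these coordinates $\B_r(L)$ is the geometric crystal of \cite{KOTY1}, and
$R$ is the tropical $R$ of \cite{KOTY1,KOTY2}.
\end{proposition}

\begin{proof}
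Proposition \ref{pr:crystal} gives
$\veps_i=\bar x_i(1+x_{i+1}/\bar x_{i+1})$ for $1\le i\le n-2$,
$\veps_{n-1}=x_n\bar x_{n-1}$ and $\veps_n=\bar x_{n-1}$. In the same way it
gives the $\gamma_i$ and $e_i^c$ of \cite[\S2.2]{KOTY1} for $i\ne0$. In both
crystals the structure at the node $0$ is transported from the node $1$ by an
involution. Ours is $\sigma_\pi$. Theirs may be taken to be
\[
\sigma_1\sigma_n:\quad x_1\leftrightarrow\bar x_1,\qquad
(x_{n-1},x_n,\bar x_{n-1})\mapsto(x_{n-1}x_n,\,1/x_n,\,\bar x_{n-1}x_n).
\]
In the vector representation, the point \eqref{eq:chart1} is the line with
coordinates
\begin{gather*}
v_1=Lx_1/\bar x_1,\qquad
v_i=Lx_1\cdots x_{i-1}(1+x_i/\bar x_i)\quad(1<i<n),\\
v_n=Lx_1\cdots x_n,\quad v_{\bar n}=Lx_1\cdots x_{n-1},\quad
v_{\bar\imath}=(\bar x_1\cdots\bar x_{i-1})^{-1}\quad(i<n).
\end{gather*}
Both $\sigma_1\sigma_n$ and $\pi(1/a)=\bar w^{-1}\diag(-1/L,1,\dots,1,-L)$ act
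on this line by
\[
(v_1,v_{\bar1},v_n,v_{\bar n})\mapsto(Lv_{\bar1},\,v_1/L,\,v_{\bar n},\,v_n),
\]
the other coordinates being fixed. So the two involutions agree, and hence so
do the crystals. The tropical $R$ of \cite{KOTY1} is an isomorphism that
exchanges the levels, so it equals ours by Theorem \ref{th:R}(2).
\end{proof}

The two reductions considered in \cite{KOTY2} are restrictions of this map.

\appendix

\section{The last node of $A^{(2)}_{2n}$}\label{app:A}

Here $r=n$ and $\pi=1$. Exactly two roots of $\bi$ have classical part
proportional to $\alpha_n$, namely $\alpha_n$ and the long root
$2\alpha_n+\delta$. So $\bi=(n,\bu,0,\bu')$, where the displayed letter $0$
belongs to the latter root. Put $\bv=(\bu,\bu')$ and $\bi^+=(\bv,n)$, and let
$u,v$ be the Weyl group elements of $\bu,\bv$. Write
\[
g=X_{\bi^*}(\tw_\bi x)=X_{\bu'^*}(t')\,X_0(t_0)\,X_{\bu^*}(t'')\,X_n(t).
\]
Define $f,\tilde f,s,d$ by
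\[
f=\tw_\bu^{-1}(t''),\qquad X_0(t_0)Y_\bu(f)=Y_\bu(\tilde f)X_0(s),\qquad
d=\tw_\bv^{-1}(t',\tw_\bu\tilde f).
\]
In place of \eqref{eq:plus} set $x^+=(d,d')$, where
\begin{equation}\label{eq:A}
d'=\frac t{1+q},\qquad J=q\,d'^2,\qquad q=\frac{st^2}L .
\end{equation}
Now $J$ is one of the coordinates. The map $x\mapsto(x^+,J)$ is a positive
bijection, since $q=J/d'^2$, $t=d'(1+q)$ and $s=Lq/t^2$.

\begin{proof}[Proof of Lemma \ref{lem:chart2} in this case]
Let $\beta=u\alpha_0=\delta-2\alpha_n$. Let $X_\beta,Y_\beta,\bar s_\beta$ be
the conjugates of $X_0,Y_0,\bar s_0$ by $\bar u$. The roots of $\bv$ are the
images of the remaining roots of $\bi$ under $s_n$ or $s_\beta s_n$. Their
classical parts are positive and not proportional to $\alpha_n$. So $\bv$ is
reduced and $\cN_\bu\subset\cN_\bv\subset\cN'$. Both $X_n$ and $X_\beta$
normalize $\cN'$. Three applications of Lemma \ref{lem:twist} give
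\[
g\in Y_\bv(d)\,\bar v^{-1}X_\beta(s)X_n(t)\,\cN',\qquad
\bar v^{-1}=hZ^{-1}\bar s_n\bar s_\beta .
\]

We compute in the $SL_3$ of the two nodes in the orbit $n$, with $\dot r$ the
second one. There $\mathsf e_n=\sqrt2(\mathsf E_{12}+\mathsf E_{23})$, and
$X_\beta(s)=1+\kappa sz\mathsf E_{31}$ for some constant $\kappa$. Also
$\bar s_n\bar s_\beta=\diag(-\kappa z,-1,1/(\kappa z))$, while $Z$ and $h$ act
as $\diag(az,1,-1/(az))$ and $\diag(L,1,1/L)$. So $\bar v^{-1}$ is a
torus-valued loop acting as $\diag(L\kappa/a,1,a/(L\kappa))$. In particular
$v\alpha_n=\alpha_n$, and (N1) forces $\kappa=a/L$. Thus $\bar v$ centralizes
this $SL_3$.

The orbit of $[\Gamma]$ under $SL_3$ is a projective plane with
$[\Gamma]=(0:0:1)$. In it
\[
X_\beta(s)X_n(t)[\Gamma]=(t^2:\sqrt2\,t:1+q)=X_n(d')\,(J:0:1).
\]
This is the first formula, with $p_J=(J:0:1)$.

Next, \eqref{eq:refl} and $X_\beta(s)Y_n(t)=Y_n(t)X_\beta(st^4)$ give
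$g\in Y_\bv(d)Y_n(t)Y_\beta(st^4)\,\bar w^{-1}\cN$. Compare weights as before,
using $\alpha_n(\beta^\vee)=-1$. The result is
\[
\gamma_n(M(x))=\gamma_n(Y_\bv(d))\,\frac{L}{st^2}
=\gamma_n(Y_\bv(d))\,\frac{d'^2}J .\qedhere
\]
\end{proof}

Frames are modified in the same way. Start from the triangle with base $A$ and
side $C$. The segment of $C$ of type $\bu^*$ is the side of a triangle of type
$\bu$. The base of that triangle is row $1$ of a strip of colour $0$, whose
first column is the preceding step of $C$. Row $0$ of the strip is the base of
another triangle of type $\bu$. Its side, appended to the initial segment of
$C$ of type $\bu'^*$, is the side of a triangle of type $\bv$. The base of this
last triangle is $A^+$ without its final term.

Condition \eqref{eq:H0} is replaced by \eqref{eq:A}, where $t=\{C\}_l$,
$d'=[A^+]_{l-1}$, and $s$ is read from the last column of the strip. Each of
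$A$, $C$ and $(A^+,J)$ then determines the frame by positive formulas. In a
tower, two frames joined by a strip of colour $n$ are required to have the same
$J$. Nothing else changes.

\section{Two normalizations}\label{app:B}

For (N1), note that $ws_i=s_jw$ is longer than $w$. So
$\bar w\bar s_i\bar w^{-1}=\bar s_j$ in the simply connected group. If
$\operatorname{Ad}\bar w(\mathsf e_i)=c\,\mathsf e_j$, the left hand side is
$\alpha_j^\vee(c)\bar s_j$. Hence $c=1$.

For (N2), a representative of $\pi\in\Omega$ sends $\mathsf e_i$ to
$c_i\mathsf e_{\pi(i)}$. After multiplying it by an element of $T$, we may
assume $c_i=1$ for $i\ne0$. If $\Omega\neq1$, then $\mathfrak g$ is untwisted
or of type $A^{(2)}_{2n-1}$ or $D^{(2)}_{n+1}$. In each case
$\operatorname{Lie}\mathring G$ has an invariant polynomial $P$ of degree
$\sum m_i$ with $P(\sum\mathsf e_i)\ne0$. One takes, respectively, the basic
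invariant of top degree \cite{Ko}, the trace of the $(2n-1)$-st power, and the
Pfaffian. By $T$-invariance,
$P(\sum c_i\mathsf e_{\pi(i)})=P(\sum\mathsf e_i)\prod c_i^{m_i}$, so $c_0=1$.
The resulting representative is unique because $\mathring G$ is adjoint.
Therefore these representatives form a group.

\end{document}
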